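# A short self-contained proof that bounded-degree planar graphs need few slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keszegh, Pach and Pálvölgyi proved that every planar graph of maximum degree $d$ has a plane straight-line drawing with $O(d^2(3+2\sqrt3)^{12d})$ slopes. We give a simpler proof, which yields the bound $5^{12d}$. Given a circle packing, it takes about a page and uses little more than the triangle inequality. We also construct the packing, by rotating the edges of an arbitrary straight-line drawing. The only theorem we quote is Fáry's.

## 1. Introduction

Graphs are finite and simple. We prove the following.

**Theorem.** *Every planar graph of maximum degree at most $d$ has a plane straight-line drawing in which each edge is parallel to a nonzero integer vector of length less than $\frac12 5^{6d}$. In particular, the drawing uses at most $5^{12d}$ slopes.*

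Since $5<3+2\sqrt3$, this contains the main theorem of Keszegh, Pach and Pálvölgyi [KPP, Theorem 1].

### Previous work

The theorem of [KPP] answered a question of Dujmović, Eppstein, Suderman and Wood [DESW]. Polynomial bounds are known for subclasses, such as planar partial 3-trees [J+] and outerplanar graphs [KMW]. For general planar graphs, the bound quoted in 2026 is still the $2^{O(d)}$ of [KPP] (see [BKKP]), and I know of no other proof of it.

That proof rounds the centres of a circle packing to nested grids. It imports three results:

- the extension of a planar graph to a triangulation of bounded degree [PT];
- Koebe's circle packing theorem [K];
- the bound of Malitz and Papakostas [MP] on the ratio of adjacent radii, in a packing normalised by a conformal map.

The last is a quantitative form of the ring lemma of Rodin and Sullivan [RS].

### What is new

We keep the idea, due to [KPP], of rounding centres to nested grids. Each imported result is either removed or replaced by a short argument.

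1. **There is no bounded-degree triangulation and no conformal normalisation.** We move only the vertices of the given graph. A one-sided estimate at those vertices then suffices, so auxiliary vertices may have arbitrary degrees and the outer circles need no treatment.

2. **The radius estimate follows from the triangle inequality.** A change of variables turns the ring around a circle into a polygon with sides $a_ia_{i+1}$ and diagonals at least $a_ia_j$. A greedy argument on these numbers gives the exponential bound. No configuration of circles is deformed or compared with an extremal one.

3. **The packing comes directly from a straight-line drawing.** We use the variational principle on angles due to Brägger [B] (see also [R, BS]), taking the rotations of the edges as variables. This needs no counting or flow argument for feasibility, no Lagrange multipliers, and no gluing of triangles.

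The contribution is the proof rather than the constant. The sharp ring lemma [H, A] would lower the base $5$ further.

## 2. Two classical facts

A *triangulation* is a plane graph in which every face, including the outer one, is bounded by a 3-cycle. Vertices and edges not on the outer face are *inner*, as are the bounded faces.

A *placement* assigns a point $p_v\in\mathbb R^2$ to each vertex $v$. It is *positive* if, for every inner face $uvw$ listed counterclockwise, the triangle $p_up_vp_w$ is nondegenerate and counterclockwise.

**Fact A.** *A positive placement of a triangulation is a plane straight-line drawing, whose inner faces tile the outer triangle.*

**Fact B (Koebe).** *Every triangulation has a positive placement $p$ and radii $r_v>0$ such that*
$$|p_u-p_v|\ge r_u+r_v\quad\text{for all }u\ne v,\quad\text{with equality if $uv$ is an edge.}\tag{1}$$

The proof in [KPP] also uses both facts. We prove them in Section 4.

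## 3. Proof of the theorem

**Lemma.** *In Fact B, let $v$ be an inner vertex of degree $k$. Then $r_v\le5^{k-1}r_w$ for every neighbour $w$ of $v$.*

*Proof.* Translate and scale so that $p_v=0$ and $r_v=1$. Let $p_i$ and $r_i$ be the positions and radii of the neighbours in cyclic order, with indices modulo $k$. Put
$$z_i=\frac{p_i}{2|p_i|},\qquad a_i=\sqrt{\frac{r_i}{1+r_i}}<1 .$$
Since $|p_i|=1+r_i$, the law of cosines gives
$$|p_i-p_j|^2=(r_i-r_j)^2+4(1+r_i)(1+r_j)\,|z_i-z_j|^2 .$$
Hence (1) becomes
$$|z_i-z_j|\ge a_ia_j\quad(i\ne j),\qquad |z_i-z_{i+1}|=a_ia_{i+1}.\tag{2}$$

A *run* is a nonempty set of cyclically consecutive indices. Its *weight* is the sum of $a_i^2$ over the run.

*Claim. A run of at most $k-2$ indices and weight $S$ can be extended by one index to a run of weight at most $5S$.*

Renumber so that the run is $1,\dots,j$. The indices $0$ and $j+1$ are distinct. By (2) and the triangle inequality along $z_0,z_1,\dots,z_{j+1}$,
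$$a_0a_{j+1}\le a_0a_1+L+a_ja_{j+1},\qquad\text{where } L=\sum_{i=1}^{j-1}a_ia_{i+1}\le S .$$
If both $a_0$ and $a_{j+1}$ exceeded $2\sqrt S$, dividing by $a_0a_{j+1}$ would give
$$1<\frac{a_1+a_j}{2\sqrt S}+\frac{L}{4S}.$$
For $j=1$ the right side equals $1$. For $j\ge2$ we have $a_1+a_j\le\sqrt{2S}$, so it is at most $\frac1{\sqrt2}+\frac14<1$. Thus one of $a_0^2$ and $a_{j+1}^2$ is at most $4S$, which proves the claim.

Start with the run consisting of $w$ alone and apply the claim $k-2$ times. We obtain a run that omits just one index and has weight $S\le5^{k-2}r_w$. The omitted $a_i$ is less than $1$, so by (2) the polygon $z_1\dots z_k$ has perimeter at most $S+2\sqrt S$.

On the other hand, the face angles $\alpha_i$ at $v$ lie in $(0,\pi)$ and sum to $2\pi$. So the perimeter is
$$\sum_i\sin(\alpha_i/2)\ge\sum_i\alpha_i/\pi=2 .$$
Therefore $S>\frac12$, and $5^{k-1}r_w>1$. ∎

*Proof of the Theorem.* The permitted directions depend only on $d$, so components can be drawn separately. Components with at most two vertices are trivial. Let $G$ be connected, with at least three vertices, and embedded in the sphere.

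**Triangulate.** In each face, with boundary walk $v_1\dots v_m$, draw a cycle $x_1\dots x_m$ of new vertices alongside the walk, and join $x_i$ to $v_i$ and $v_{i+1}$. This divides the strip between the walk and the cycle into triangles. Triangulate the rest of the face by diagonals from $x_1$.

Since $m\ge3$ and $v_i\ne v_{i+1}$, the resulting graph $T$ is simple. The degree of each vertex of $G$ has been tripled. Choose a face $x_1x_2x_3$ as the outer face, so that all vertices of $G$ are inner.

Apply Fact B to $T$, and put $K=5^{3d-1}$. By the Lemma,
$$r_v\le Kr_w\qquad\text{whenever } v\in V(G)\text{ and } vw\in E(T).\tag{3}$$

**Round.** For $v\in V(G)$, let $h_v$ be the power of two, with exponent in $\mathbb Z$, such that
$$\frac{r_v}{6K}<h_v\le\frac{r_v}{3K}.$$
Move each such $v$ along a segment from $p_v$ to a nearest point $q_v$ of the grid $h_v\mathbb Z^2$. It travels less than $h_v$. The new vertices stay where they are.

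Consider an inner face of $T$, and let $\mu$ be the smallest of its three radii. By (1), its three triangle inequalities initially hold with slack at least $2\mu$. By (3), each of its vertices moves less than $\mu/3$, so each side length changes by less than $2\mu/3$. The triangle inequalities therefore remain strict throughout the motion, and the face keeps its orientation. By Fact A, the final placement is a plane drawing of $T$, and hence of $G$.

**Count.** Let $uv\in E(G)$, with $h_u\le h_v$. The grids are nested, so $(q_v-q_u)/h_u$ is a nonzero integer vector. By (3) we have $r_v\le Kr_u$, and hence $h_u\le h_v\le r_u/3$. Thus
$$|q_v-q_u|\le r_u+r_v+h_u+h_v\le2Kr_u<12K^2h_u<\tfrac12 5^{6d}\,h_u .$$
Each coordinate of the integer vector therefore takes one of at most $5^{6d}$ values, so there are at most $5^{12d}$ slopes. ∎

## 4. Proofs of the classical facts

### Proof of Fact A

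This is the usual winding number argument. Call a point *generic* if it lies on no edge. Add up the winding numbers of the inner face boundaries about a generic point. By positivity, the sum counts the face triangles containing the point. The inner edges cancel, so the sum is also the winding number of the outer cycle. Hence the face triangles have union equal to the outer triangle $\Delta$, and each generic point of $\Delta$ lies in exactly one of them.

A *cell* is a vertex, an open edge or an open inner face. If a point $x$ lies in the image of a cell, then the closed faces incident with that cell cover a neighbourhood of $x$ in $\Delta$. Indeed, the two faces at an inner edge lie on opposite sides of it, and the face at an outer edge lies in $\Delta$. The successive faces at a vertex turn counterclockwise, either all the way around or from one side of $\Delta$ to the other.

Suppose the images of two cells share a point $x$. A generic point of $\Delta$ near $x$ lies in only one face, so that face is incident with both cells. It is a nondegenerate triangle, so the cells are equal. ∎

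### Proof of Fact B

We use **Fáry's theorem** [F]: every plane graph has a plane straight-line drawing with the same faces and the same outer face. Fix such a drawing of the triangulation, reflected if necessary to make it positive.

We also use the following observation twice.

> $(*)$ Let $\omega(u,v)=-\omega(v,u)$ be a real or vector valued function on directed edges that sums to zero around every inner face. Then $\omega(u,v)=g(v)-g(u)$ for some function $g$ on the vertices.

Indeed, adding up the faces inside a cycle shows that $\omega$ sums to zero around every cycle. So $g$ can be defined by summing along paths from a fixed vertex.

**Step 1: rotate the edges.** Give each edge $e$ a real variable $t_e$, with $t_e=0$ on the outer edges. Think of turning the direction of $e$ counterclockwise by $t_e$. Suppose a corner $c$ of an inner face runs counterclockwise from edge $e$ to edge $e'$ and has angle $\alpha_c(0)$ in the fixed drawing. Put
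$$\alpha_c(t)=\alpha_c(0)+t_{e'}-t_e .$$
The three angles of each face still sum to $\pi$.

The convex set $P=\{t:\alpha_c(t)\ge0\text{ for all }c\}$ contains $0$. It is compact, because on $P$ the variables of two edges of a face differ by at most $\pi$. Choose $t\in P$ minimising the continuous function
$$\Phi(t)=\sum_c\int_0^{\alpha_c(t)}\log\tan\frac x2\,dx .$$

We claim that every $\alpha_c(t)$ lies in $(0,\pi)$. This holds at $(1-s)t$ for $0<s\le1$, and
$$\frac{d}{ds}\Phi\big((1-s)t\big)=\sum_c\big(\alpha_c(0)-\alpha_c(t)\big)\log\tan\frac{\alpha_c((1-s)t)}2 .$$
As $s\downarrow0$, each term with $\alpha_c(t)\in\{0,\pi\}$ tends to $-\infty$, and the other terms stay bounded. By minimality there is no term of the first kind. Thus $t$ is interior to $P$, and $\partial\Phi/\partial t_e=0$ for every inner edge $e$.

**Step 2: read off radii and positions.** For the corner $c$ of a face $f$ at a vertex $v$, write $\tau_{vf}=\tan(\alpha_c(t)/2)$. Let $uv$ be an inner edge with faces $f$ and $f'$. The variable $t_{uv}$ occurs in four angles, and the equation $\partial\Phi/\partial t_{uv}=0$ reads
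$$\log\tau_{uf}-\log\tau_{vf}=\log\tau_{uf'}-\log\tau_{vf'} .$$
So $\omega(u,v)=\log\tau_{uf}-\log\tau_{vf}$ does not depend on the choice of the inner face $f$ at $uv$. It sums to zero around every inner face. By $(*)$, there are numbers $r_v>0$ with $\omega(u,v)=\log r_v-\log r_u$. In other words, $r_v\tau_{vf}$ has the same value $\rho_f$ at all three vertices of $f$.

Take a triangle with the angles $\alpha_c(t)$ of $f$ and with inradius $\rho_f$. Its side $uv$ has length
$$\rho_f/\tau_{uf}+\rho_f/\tau_{vf}=r_u+r_v .$$
By the definition of $\alpha_c(t)$, it can be placed counterclockwise with its three sides in the turned directions.

Now assign to each directed edge $uv$ the vector of length $r_u+r_v$ in its turned direction. We have just seen that these vectors sum to zero around every inner face. By $(*)$ they have the form $p_v-p_u$. The placement $p$ is positive and satisfies (1) on the edges.

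**Step 3: non-adjacent vertices.** By Fact A, $p$ is a plane drawing whose faces tile the outer triangle. Let $u$ and $w$ be distinct and non-adjacent. The ray from $p_u$ towards $p_w$ starts in some closed face $uab$ and meets the opposite side at a point $y$. That side has length $r_a+r_b$, so without loss of generality $|y-p_a|\le r_a$. Then
$$|y-p_u|\ge(r_u+r_a)-r_a=r_u .$$
Likewise, the ray from $p_w$ towards $p_u$ gives a point $y'$ with $|y'-p_w|\ge r_w$.

The segment $[p_u,y)$ lies in cells having $u$ as a vertex, and $[p_w,y')$ lies in cells having $w$ as a vertex. No cell has both, so the two segments are disjoint. They point towards each other along one line, so $|p_u-p_w|\ge r_u+r_w$. ∎
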